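# Short proofs of the Veselý–Zajíček theorems on compositions of d.c. mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veselý and Zajíček showed that Hartman's theorem on compositions of d.c. functions fails in every infinite-dimensional normed space, and that it survives under additional hypotheses. We give short, self-contained proofs of both results in their full vector-valued form. The counterexample is given by one formula, and so is the control function in the positive result. Neither proof uses Hartman's inductive gluing construction. The counterexample also needs no basic sequences, no renorming and no Josefson–Nissenzweig theorem.

## 1. Introduction

Throughout, $X,Y,Z$ are real normed spaces, not necessarily complete, and $B_X$ is the closed unit ball of $X$. Let $C\subset X$ be convex. A continuous function $f\colon C\to\mathbb R$ *controls* a continuous mapping $F\colon C\to Y$ if $y^*\circ F+f$ is convex for every $y^*\in B_{Y^*}$. Such an $f$ is convex, and it remains a control function when a continuous convex function is added to it. A mapping is *d.c.* if it has a control function [7]. For $Y=\mathbb R^n$, this means that each component is a difference of two continuous convex functions.

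Hartman's results [4] show that compositions of d.c. mappings between finite-dimensional open convex sets are d.c. Kopecká and Malý [6] constructed a locally d.c. function on $\ell_2$ that is not d.c. Veselý and Zajíček [8] then proved the following two theorems, the main negative and positive results of their paper.

**Theorem A** ([8, Theorem 5.5]). *Let $X$ be infinite-dimensional, $A\subset X$ nonempty, open and convex, and $B\subset Y$ convex. Let $G\colon B\to Z$ be unbounded on some bounded subset of $B$. Then there is a d.c. mapping $F\colon A\to B$ such that $G\circ F$ is not d.c.*

Taking $B=(0,\infty)$ and $G(y)=1/y$ gives a positive d.c. function on $A$ whose reciprocal is not d.c.

**Theorem B** ([8, Theorem 3.6]). *Let $A\subset X$ and $B\subset Y$ be open and convex, and let $F\colon A\to B$ and $G\colon B\to Z$ be d.c. Then $G\circ F$ is d.c. in each of the following cases:*

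- (a) *$B=Y$, and $G$ has a control function that is bounded on bounded sets;*
- (b) *$Y$ is finite-dimensional and $\overline{F(A)}\subset B$;*
- (c) *$Y$ has an equivalent norm with modulus of convexity of power type 2, and $G$ has a Lipschitz Fréchet derivative on each bounded open subset of $B$.*

In particular, $g\circ F$ is d.c. whenever $F\colon A\to\mathbb R^n$ and $g\colon\mathbb R^n\to\mathbb R$ are d.c. This is [8, Theorem 4.1].

### Previous proofs

The only proofs I know in this generality are those of [8]. Both rest on a characterization of d.c. mappings by exhaustions [8, Proposition 2.4]. That characterization uses Hartman's inductive gluing of control functions, a lemma on shrinking exhaustions, and a Lipschitz theorem from [3].

The proof of Theorem A in [8] also builds a d.c. bump mapping from a basic sequence, a renorming, and an estimate for strongly exposed points. It then positions infinitely many copies of the bump by means of a continuous convex function that is unbounded on a ball. The existence of that function [1] depends on the Josefson–Nissenzweig theorem.

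A different counterexample for $G(y)=1/y$, with $F$ convex, is given in [5]. It applies only to nonreflexive Banach spaces.

### What is new

The contribution here is the two proofs, which bypass all the machinery just listed.

- For Theorem A, we take the gap between the two largest coordinates of $x$, multiply it by a convex weight, and truncate at 1. The index of the largest coordinate selects the direction of $F(x)$. See (3).
- For Theorem B, we choose a control function $f$ of $F$ with $f\ge\|F\|$. Then $G\circ F$ has an explicit control function $g\circ F+\varphi\circ f$, where $g$ controls $G$ and $\varphi$ is piecewise linear. See (5).

Beyond elementary convexity and calculus, the two proofs use only the Hahn–Banach theorem and Riesz's lemma.

Some ingredients are known. The idea of making a mapping unbounded on very small sets comes from [6] and [8, Lemma 5.1]. The scalar majorization behind Lemma 2 is used in [9, Theorem 4.1]. Step 3 below is in the spirit of the mixing lemma of [7]. Lemma 3 is from [7], and inequality (6) is in [2]. Composing an exhaustion function with a rapidly growing convex function is a familiar device in several complex variables. All the facts we need from these sources are proved below.

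## 2. Two elementary lemmas

For $x,x'\in C$ and $\lambda\in[0,1]$, write
$$\Delta F=(1-\lambda)F(x)+\lambda F(x')-F\big((1-\lambda)x+\lambda x'\big).$$
By Hahn–Banach, a continuous $f$ controls a continuous $F$ if and only if
$$\|\Delta F\|\le\Delta f\qquad\text{for all }x,x',\lambda. \tag{1}$$

**Lemma 1.** *Let $\psi$ be a continuous function on an open convex set. Suppose that, near each point $x$, it has a convex minorant that agrees with it at $x$. Then $\psi$ is convex. In particular, being a control function is a local property.*

*Proof.* Suppose not. Restricting to a segment and subtracting an affine function, we may assume that $\psi$ is defined on $[0,1]$, vanishes at the endpoints, and has a positive maximum. At the last maximum point $t$, we have $\psi(t-\varepsilon)+\psi(t+\varepsilon)<2\psi(t)$ for all small $\varepsilon>0$. A minorant agreeing with $\psi$ at $t$ satisfies the same inequality, so it is not convex. ∎

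**Lemma 2.** *If $f$ controls $F$ on an open convex set $A$, then there is $c\ge0$ such that*
$$\|F(x)\|\le f(x)+c(1+\|x\|)\qquad(x\in A).$$
*In particular, $F$ has a control function that majorizes $\|F\|$.*

*Proof.* We may assume that $0\in A$. Choose $r,M>0$ such that $rB_X\subset A$ and $\|F\|,|f|\le M$ on $rB_X$. Given $x\in A$, put $\lambda=r/(r+\|x\|)$, so that $\lambda x\in rB_X$. Inequality (1) for the points $0$ and $x$ gives
$$\lambda\|F(x)\|\le\lambda f(x)+4M.$$
Divide by $\lambda$. ∎

## 3. Proof of Theorem A

After translations, we may assume that $0\in A$ and $0\in B$. Choose $y_1,y_2,\ldots\in B$ with $M:=\sup_n\|y_n\|<\infty$ and $\|G(y_n)\|\to\infty$.

**Step 1: coordinates.** There are unit vectors $e_0,e_1,\ldots\in X$ and functionals $e_0^*,e_1^*,\ldots$ of norm at most 4 such that $e_m^*(e_n)=\delta_{mn}$.

Indeed, suppose the pairs with indices below $n$ have been chosen, and let $E=\operatorname{span}\{e_m:m<n\}$. By Riesz's lemma, the infinite-dimensional space $\bigcap_{m<n}\ker e_m^*$ contains infinitely many unit vectors at mutual distances at least $3/4$. Bounded subsets of $E$ are totally bounded, so these vectors cannot all be at distance less than $1/4$ from $E$. Let $e_n$ be one at distance at least $1/4$. Hahn–Banach gives $e_n^*$ of norm at most 4 that vanishes on $E$ and equals 1 at $e_n$.

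**Step 2: the mapping.** Define continuous seminorms $\alpha\ge\beta$ and open sets $U_n$, $n\ge1$, by
$$\alpha(x)=2\sup_{n\ge1}|e_n^*(x)|,\qquad \beta(x)=\sup_{m>n\ge1}\big(|e_m^*(x)|+|e_n^*(x)|\big),$$
$$U_n=\{x\in A:\ 2|e_n^*(x)|>\beta(x)\}.$$
The sets $U_n$ are pairwise disjoint by the definition of $\beta$, and $\alpha=\beta$ on $A\setminus\bigcup_nU_n$. Moreover, for $n\ge1$, $\tau\in\mathbb R$ and $\varepsilon>0$,
$$x=\tau e_0+\varepsilon e_n\in A\quad\Longrightarrow\quad x\in U_n\ \text{ and }\ \alpha(x)-\beta(x)=\varepsilon. \tag{2}$$

Let $T=\sup\{\tau>0:\tau e_0\in A\}$, and define a weight on $A$ by
$$s(x)=\begin{cases}\|x\|&\text{if }T=\infty,\\ \operatorname{dist}(x,X\setminus A)^{-2}&\text{if }T<\infty.\end{cases}$$
It is nonnegative, continuous and convex. In the second case, this holds because the distance to the complement is positive and concave on $A$, while $t^{-2}$ is convex and decreasing for $t>0$. Now put
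$$u=\min\{1,\ s\cdot(\alpha-\beta)\},\qquad
F(x)=\begin{cases}u(x)\,y_n&\text{if }x\in U_n,\\ 0&\text{if }x\in A\setminus\bigcup_nU_n.\end{cases} \tag{3}$$
Since $0\le u\le1$, we have $F(A)\subset B$. The mapping $F$ is continuous on each $U_n$. It is continuous at the remaining points because $u$ vanishes there and $\|F\|\le Mu$ everywhere.

**Step 3: $F$ is d.c.** The square of a nonnegative convex function is convex. Hence
$$P=\tfrac12\big((s+\alpha)^2+\beta^2\big),\qquad Q=\max\Big\{P-1,\ \tfrac12\big((s+\beta)^2+\alpha^2\big)\Big\}$$
are continuous and convex, and $u=P-Q$.

Fix $y^*\in B_{Y^*}$ and let $\psi=y^*\circ F+M(P+Q)$. On the open set $U_n$, the function $\psi$ agrees with the convex function
$$\big(M+y^*(y_n)\big)P+\big(M-y^*(y_n)\big)Q.$$
On all of $A$ we have
$$\psi\ge-Mu+M(P+Q)=2MQ,$$
with equality outside $\bigcup_nU_n$. By Lemma 1, $\psi$ is convex. Thus $M(P+Q)$ controls $F$.

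**Step 4: $G\circ F$ is not d.c.** Suppose it is. By Lemma 2, $\|G\circ F\|\le h$ for some continuous convex function $h$ on $A$. Choose $r,K>0$ such that $rB_X\subset A$ and $h\le K$ on $rB_X$.

We choose $z\in A\cap\mathbb Re_0$ and $\lambda\in(0,1)$, independent of $n$, so that all the points
$$x_n=(1-\lambda)z+\lambda re_n\in A\qquad(n\ge1)$$
satisfy $\lambda r\,s(x_n)\ge1$.

- If $T=\infty$, take $\lambda=1/2$ and $z=(r+4/r)e_0$. Then $s(x_n)=\|x_n\|\ge2/r$.
- If $T<\infty$, take $z=(1-\lambda)Te_0$. Since $Te_0\notin A$ and $\|x_n-Te_0\|\le\lambda(2T+r)$, we have $\lambda r\,s(x_n)\ge r/\big(\lambda(2T+r)^2\big)$. This is at least 1 when $\lambda$ is small.

By (2) and (3), $F(x_n)=y_n$. Therefore, for every $n$,
$$\|G(y_n)\|\le h(x_n)\le(1-\lambda)h(z)+\lambda K.$$
This contradicts $\|G(y_n)\|\to\infty$. ∎

## 4. Proof of Theorem B

**Lemma 3** ([7, Proposition 4.1]). *Let $C$ and $D$ be convex. Let $f$ control $F\colon C\to D$, and let $g$ control $G\colon D\to Z$. If $G$ and $g$ are $L$-Lipschitz, then $g\circ F+2Lf$ controls $G\circ F$.*

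*Proof.* Fix $x,x',\lambda$, and form $\Delta G$ and $\Delta g$ at the points $F(x),F(x')$. By (1), the points $(1-\lambda)F(x)+\lambda F(x')$ and $F((1-\lambda)x+\lambda x')$ are at distance at most $\Delta f$. Hence
$$\|\Delta(G\circ F)\|\le\|\Delta G\|+L\Delta f\le\Delta g+L\Delta f\le\Delta(g\circ F)+2L\Delta f.\qquad∎$$

The next observation replaces Hartman's construction. Write $t^+=\max\{t,0\}$.

**Lemma 4.** *Let $f\ge0$ be continuous and convex on an open convex set $C$. Let $H\colon C\to Z$, $w\colon C\to\mathbb R$ and $c_n\ge0$ be such that $w+c_nf$ controls $H$ on $\{f<n\}$ for each $n\ge1$. Then $H$ is controlled on $C$ by*
$$w+\sum_{n\ge1}c_n(f-n+2)^+.$$

*Proof.* The sum is locally finite, and its terms are continuous and convex. Every point of $C$ has a ball around it on which $n-2<f<n$ for some $n\ge1$. On that ball, the displayed function is $w+c_nf$ plus a continuous convex function, so it controls $H$ there. Apply Lemma 1. ∎

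**The control function.** By Lemma 2, $F$ has a control function $f\ge\|F\|$. The sets
$$D_n=\operatorname{conv}F(\{f<n\})$$
are then bounded convex subsets of $B$. Suppose that $G$ has a control function $g$ such that $G$ and $g$ are Lipschitz on each $D_n$, say with constant $L_n$. By Lemma 3, $g\circ F+2L_nf$ controls $G\circ F$ on $\{f<n\}$. By Lemma 4,
$$g\circ F+2\sum_{n\ge1}L_n(f-n+2)^+\quad\text{controls }G\circ F\text{ on }A. \tag{5}$$

It remains to check the Lipschitz condition in each case. Recall that a convex function bounded in absolute value by $M$ on $D+\rho B_Y$ is $(2M/\rho)$-Lipschitz on the convex set $D$. This follows by prolonging a segment in $D$ by length $\rho$ and comparing slopes. Applying this to $g$ and to the functions $z^*\circ G+g$, $z^*\in B_{Z^*}$, gives:

$(*)$ *If $G$ and its control function $g$ are bounded on $D+\rho B_Y\subset B$ for some $\rho>0$, then both are Lipschitz on $D$.*

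**Case (a).** Take $g$ bounded on bounded sets. By Lemma 2, $G$ is also bounded on bounded sets, so $(*)$ applies to each $D_n$.

**Case (b).** Take any control function $g$. The set $K_n=\operatorname{conv}\overline{F(\{f<n\})}$ is a compact subset of $B$ containing $D_n$. For small $\rho>0$, the set $K_n+\rho B_Y$ is also a compact subset of $B$, so $(*)$ applies.

**Case (c).** Let $|\cdot|$ be the equivalent norm. There is $\kappa>0$ such that
$$\tfrac12\big(|y+h|^2+|y-h|^2\big)-|y|^2\ge\kappa|h|^2\qquad(y,h\in Y). \tag{6}$$
This standard inequality [2] is proved below.

On the bounded open convex set $V_n=\{y\in B:|y|^2<n\}$, the derivative $G'$ is Lipschitz, hence bounded. By the mean value inequality, $G$ is Lipschitz on $V_n$, and there is $k_n\ge0$ such that
$$\big\|\tfrac12\big(G(y+h)+G(y-h)\big)-G(y)\big\|\le k_n|h|^2\qquad(y\pm h\in V_n).$$
Continuous midpoint convex functions are convex, so (6) shows that $(k_n/\kappa)|\cdot|^2$ controls $G$ on $V_n$. By Lemma 4 with $w=0$, the function
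$$g(y)=\kappa^{-1}\sum_{n\ge1}k_n\big(|y|^2-n+2\big)^+$$
controls $G$ on $B$. Both $G$ and $g$ are Lipschitz on bounded subsets of $B$, so (5) applies. ∎

*Proof of (6).* Power type 2 means that there is $a>0$ such that $|(p+q)/2|\le1-a|p-q|^2$ for all unit vectors $p,q$. By homogeneity and symmetry, we may assume that $y+h=p$ and $y-h=(1-t)q$, where $|p|=|q|=1$ and $0\le t\le1$. Put $\eta=(1-t)|p-q|^2$. From
$$2y=(1-t)(p+q)+tp,\qquad 2h=(1-t)(p-q)+tp,$$
we obtain $|y|\le1-t/2-a\eta$ and $2|h|^2\le t^2+\eta$. The left side of (6) therefore equals
$$\frac{t^2}4+\Big(1-\frac t2\Big)^2-|y|^2\ \ge\ \frac{t^2}4+\frac{a\eta}2\ \ge\ \min\{\tfrac12,a\}\,|h|^2.\qquad∎$$

**Remark.** The function $1/t$ is Lipschitz and controls itself on each interval $[\varepsilon,\infty)$ with $\varepsilon>0$. By Lemma 3, the reciprocal of a positive d.c. function is therefore locally d.c. So Theorem A also gives a locally d.c. function that is not d.c. on every nonempty open convex subset of an infinite-dimensional normed space. This recovers both parts of [8, Corollary 5.6].
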